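\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Dp}{\mathrm{Dp}}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\sub}[2]{[#1\backslash #2]}
\newcommand{\nf}{{\downarrow}}

\title{A Short Proof of Weak Normalization\\ for Expansion Trees with Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Expansion trees describe a classical first-order proof by the instances it
uses. Hetzl and Weller added cuts to them and showed, by methods of the
$\varepsilon$-calculus, that the resulting cut-reduction is weakly normalizing.

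We give a short and self-contained proof of this theorem, for the original
reduction rules and for arbitrary, not necessarily prenex, formulas. We number
the variables in order of dependency and reduce the cut whose eigenvariable
comes last. No other cut is then multiplied, so each step simplifies the cut
formulas.
\end{abstract}

\section{Introduction}

By Herbrand's theorem~\cite{Herbrand}, the validity of a first-order formula is
always witnessed by finitely many instances of its quantifiers. Miller's
expansion trees~\cite{Miller} turn these instances into a notion of cut-free
proof. Cuts were added to such proofs by Heijltjes~\cite{Heijltjes} and
McKinley~\cite{McKinley} for prenex formulas, and by Hetzl and Weller~\cite{HW}
for arbitrary formulas. The main theorem of~\cite{HW} states that every
expansion proof reduces to a cut-free one with the same end-sequent.

The difficulty is that reducing a quantified cut copies the rest of the proof,
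including all other cuts. The copies are then merged, which identifies
eigenvariables globally. The proof in~\cite{HW} follows the first
$\varepsilon$-theorem~\cite{HB}. It selects a cut by a rank and a degree,
counts the expansions of maximal rank, and traces individual expansions through
substitution, merge and cut-reduction. Aschieri, Hetzl and Weller~\cite{AHW}
later avoided the merge by changing the calculus: an eigenvariable may be
introduced several times, subject to a weak regularity condition that reduction
has to preserve. Their termination proof groups the cuts into classes, finds a
maximal class, reduces its cuts in parallel, and again argues by rank.

In this paper we keep the calculus of~\cite{HW} and prove the theorem from three
elementary lemmas. There are two simplifications. First, we select the cut
without regard to the complexity of its formula: we take the one whose
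eigenvariable is last in the order of dependency. All copies of the other cuts
then merge with their originals, and rank, degree and classes of cuts are not
needed. Second, we describe the merge by its outcome, namely that
eigenvariables with the same \emph{address} end up equal. This replaces the
tracing of expansions, the admissibility condition on substitutions, and the
confluence of the merge. The proof also closes a gap in~\cite{HW}, see
Remark~\ref{rem:gap}. It relies on no earlier result.

Several ingredients are not new. Eliminating cuts from the top is Gentzen's
strategy~\cite{Gentzen}, and related strategies appear for proof forests and
Herbrand nets~\cite{Heijltjes,McKinley}. Addresses are close to the formula
branches of~\cite{AHW} and to the reading of eigenvariables as Skolem or
$\varepsilon$-terms. The appendix of~\cite{HW} observes that the merge undoes
the renaming of independent eigenvariables, and our verification of the
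tautology condition is the one given there. Our measure is an instance of the
multiset ordering~\cite{DM}.

\section{Expansion Trees}

We recall the definitions of~\cite{HW}. Formulas are in negation normal form,
and $\dual{A}$ is the de Morgan dual of $A$. Bound variables come from a
separate supply, so that substitution never captures, and ``variable'' means
free variable. Substitutions are written on the right and composed from left to
right; $\sub{x}{t}$ replaces $x$ by $t$.

\begin{definition}\label{def:tree}
\emph{Expansion trees} $E$, with their \emph{shallow} and \emph{deep} formulas,
are generated as follows, where $L$ is a literal and $\circ\in\{\land,\lor\}$.
\[
\begin{array}{l|l|l}
E & \Sh(E) & \Dp(E)\\ \hline
L & L & L\\
E_1\circ E_2 & \Sh(E_1)\circ\Sh(E_2) & \Dp(E_1)\circ\Dp(E_2)\\
\exists x\,A+^{t_1}E_1\cdots+^{t_n}E_n & \exists x\,A & \bigvee_{i=1}^n\Dp(E_i)\\
\forall x\,A+^{\alpha}E_0 & \forall x\,A & \Dp(E_0)
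\end{array}
\]
Here $\{t_1,\ldots,t_n\}$ is a set of $n\geq 0$ terms,
$\Sh(E_i)=A\sub{x}{t_i}$ for $1\leq i\leq n$, and $\Sh(E_0)=A\sub{x}{\alpha}$.
\end{definition}

We call $+^{t_i}$ an \emph{$\exists$-expansion} with \emph{label} $t_i$, and
$+^\alpha$ a \emph{$\forall$-expansion} with label, or \emph{eigenvariable},
$\alpha$. An expansion \emph{dominates} the expansions in the subtree that
follows it. A tree is \emph{positive} if its shallow formula is an atom, a
disjunction or existential. A \emph{cut} $C$ is a pair of trees with dual
shallow formulas. It is written $\{E,F\}$, or $(E,F)$ if $E$ is the positive
side. Its \emph{cut formula} is the shallow formula of the positive side, and
$\Dp(C)=\Dp(E)\land\Dp(F)$.

\begin{definition}
A \emph{pre-proof} $\calP$ consists of finitely many cuts with distinct cut
formulas and finitely many \emph{end trees} with distinct closed shallow
formulas, such that no two $\forall$-expansions have the same eigenvariable. We
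write $q(\alpha)$ for the $\forall$-expansion of $\alpha$. The
\emph{end-sequent} $\Sh(\calP)$ is the set of shallow formulas of the end trees.
$\Dp(\calP)$ is the disjunction of the deep formulas of all cuts and end trees.
\end{definition}

\begin{definition}\label{def:proof}
The \emph{dependency relation} $<$ of a pre-proof $\calP$ is the transitive
closure of the following relation $<^0$ on its expansions and cuts:
\begin{enumerate}
\item $q(\alpha)<^0 w$ if $\alpha$ occurs in the label of the
$\exists$-expansion $w$;
\item $v<^0 w$ if $v$ dominates $w$;
\item $C<^0 w$ if $w$ is an expansion in the cut $C$;
\item $q(\alpha)<^0 C$ if $\alpha$ occurs in the cut formula of $C$.
\end{enumerate}
$\calP$ is an \emph{expansion proof} if $<$ is acyclic and $\Dp(\calP)$ is a
tautology.
\end{definition}

\section{Basic Operations on Expansion Proofs}

Cut-reduction first assembles copies of parts of a proof and then merges them.
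In this section we describe the intermediate objects and prove the one lemma
about merging that we need.

\subsection{Expansion Trees with Merges}

\emph{Trees with merges} are obtained by adding a clause to
Definition~\ref{def:tree}: if $\Sh(E)=\Sh(F)$, then $E\sqcup F$ is a tree with
this shallow formula and with deep formula $\Dp(E)\lor\Dp(F)$.

Let $\sigma$ be a substitution that maps the eigenvariables of $E$ to variables.
Then $E\sigma$ is obtained by applying $\sigma$ to all formulas and labels.
Expansions of one $\exists$-node whose labels become equal are replaced by a
single expansion, and their subtrees are joined by $\sqcup$. Thus
$\Sh(E\sigma)=\Sh(E)\sigma$, and $\Dp(E\sigma)$ is equivalent to
$\Dp(E)\sigma$.

\begin{definition}
A \emph{configuration} is defined like a pre-proof, except that its trees may
contain merges, formulas may be repeated, and the positive and the negative side
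of a cut need not be dual. Its \emph{components} are its end trees and cuts. The
\emph{type} of an end tree $E$ is $\Sh(E)$, and that of a cut $(E,F)$ is the
pair $(\Sh(E),\Sh(F))$. A configuration is \emph{merged} if it contains no
$\sqcup$ and no two components of the same type.
\end{definition}

So the pre-proofs are the merged configurations whose cuts have dual sides.

\subsection{Addresses and Levels}

\begin{definition}
Let $\beta$ be an eigenvariable of a configuration, and consider the path from
the root of its tree to the $\forall$-node that carries $q(\beta)$.

The \emph{address} of $\beta$ lists the type of its component, the side if this
is a cut, and the choices made along the path: left or right at a connective,
and the label of each expansion passed. Merge nodes are ignored.

The set $D(\beta)$ consists of the variables that occur in these labels or in
the shallow formula of the first quantifier node on the path (possibly its last
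node).
\end{definition}

The set $D(\beta)$ is determined by the address of $\beta$. In a merged
configuration an address determines a path, so \emph{distinct eigenvariables
have distinct addresses}.

\begin{definition}
A \emph{level function} for a configuration $\calQ$ is a map $\ell$ from
variables to $\mathbb{N}$ such that $\ell(\gamma)<\ell(\beta)$ for every
eigenvariable $\beta$ and every $\gamma\in D(\beta)$. We call $\calQ$
\emph{correct} if it has a level function and $\Dp(\calQ)$ is a tautology.
\end{definition}

Call a pre-proof \emph{quantified} if all its cut formulas begin with a
quantifier. This includes the cut-free pre-proofs. In a quantified pre-proof,
$D(\beta)$ is simply the set of all variables in the address of $\beta$.

\begin{lemma}\label{lem:level}
Every expansion proof is correct. Every correct quantified pre-proof is an
expansion proof.
\end{lemma}
\begin{proof}
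In an expansion proof, let $\gamma\in D(\beta)$ be an eigenvariable. Then
$\gamma$ occurs in the label of an expansion dominating $q(\beta)$ or in the
formula of a cut containing $q(\beta)$, so $q(\gamma)<q(\beta)$. Hence we obtain
a level function by numbering the eigenvariables $1,2,\ldots$ along a linear
extension of $<$ and giving all other variables level $0$.

Now suppose that $<^0$ has a cycle in a correct quantified pre-proof. Clauses 2
and 3 of Definition~\ref{def:proof} lead away from the roots, and clauses 1 and
4 start at a $\forall$-expansion, so the cycle contains a $\forall$-expansion.
Let $q(\gamma)$ and $q(\beta)$ be consecutive $\forall$-expansions on it,
possibly equal. All edges between them, except perhaps the first, come from
clauses 2 and 3. So $\gamma$ occurs in the address of $\beta$, and
$\ell(\gamma)<\ell(\beta)$. But levels cannot increase all the way round a
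cycle.
\end{proof}

\subsection{Merge}

\begin{definition}
The \emph{merge steps} on a configuration are the following.
\begin{enumerate}
\item[(M1)] Replace $L\sqcup L$ by $L$.
\item[(M2)] Replace $(E_1\circ E_2)\sqcup(F_1\circ F_2)$ by
$(E_1\sqcup F_1)\circ(E_2\sqcup F_2)$.
\item[(M3)] Replace $(\forall x\,A+^\beta E)\sqcup(\forall x\,A+^\gamma F)$ by
$\forall x\,A+^\beta(E\sqcup F)$, and apply $\sub{\gamma}{\beta}$ to the whole
configuration.
\item[(M4)] Replace the merge of two $\exists$-nodes by one $\exists$-node with
the expansions of both, where $+^tE$ and $+^tF$ with the same label become
$+^t(E\sqcup F)$.
\item[(M5)] Replace two end trees $E,F$ of the same type by $E\sqcup F$, or two
cuts $(E,E')$, $(F,F')$ of the same type by $(E\sqcup F,E'\sqcup F')$.
\end{enumerate}
We write $\calQ\nf$ for the result of a maximal sequence of merge steps from
$\calQ$.
\end{definition}

Steps (M1)--(M4) are the merge reduction of~\cite[Section 3.3]{HW}, and (M5) is
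its extension to pre-proofs. Everything below holds for every choice of the
sequence, so we need not know that $\calQ\nf$ is unique.

\begin{lemma}\label{lem:merge}
Let $\calQ$ be a correct configuration. Every sequence of merge steps from
$\calQ$ is finite, and $\calQ\nf$ is merged and correct. If $\theta$ is the
composition of the substitutions made on the way to $\calQ\nf$, then:
\begin{enumerate}
\item[(a)] the types in $\calQ\nf$ are exactly the $T\theta$ with $T$ a type in
$\calQ$;
\item[(b)] if eigenvariables $\beta,\gamma$ of $\calQ$ have addresses $a,b$ with
$a\theta=b\theta$, then $\beta\theta=\gamma\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Steps (M1)--(M4) decrease the number of literal, connective and quantifier
nodes. Step (M5) preserves it and decreases the number of components. So merging
terminates. An innermost $\sqcup$ always admits a step, so $\calQ\nf$ is merged.

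Consider one step, and let $\sigma$ be its substitution, which is the identity
except in (M3). No step changes the choices along a path other than by applying
$\sigma$, and the two eigenvariables identified in (M3) have the same address.
So the new types are the $T\sigma$, the new eigenvariables are the
$\delta\sigma$, and if $\delta$ had address $a$ then $\delta\sigma$ has address
$a\sigma$. Iterating gives (a). It also gives (b), because $\beta\theta$ and
$\gamma\theta$ have the same address in the merged configuration $\calQ\nf$.

It remains to see that a step preserves correctness. Up to equivalence, it
changes the deep formula only by applying $\sigma$ and by weakening a subformula
$(X_1\land X_2)\lor(Y_1\land Y_2)$ to $(X_1\lor Y_1)\land(X_2\lor Y_2)$. Both
operations preserve tautologies in negation normal form. A level function $\ell$
needs adjusting only in (M3), where we lower the level of $\beta$ to
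$\min(\ell(\beta),\ell(\gamma))$ and call the result $\ell'$. Every new
eigenvariable is $\delta\sigma$ for an old one $\delta$ with
$\ell'(\delta\sigma)=\ell(\delta)$. Its new set $D$ is $D(\delta)\sigma$, and
for $\xi\in D(\delta)$ we have $\ell'(\xi\sigma)\leq\ell(\xi)<\ell(\delta)$.
\end{proof}

\section{Cut-Elimination}

\subsection{Cut-Reduction Steps}

The following are the three rules of~\cite[Section 5.1]{HW}, with $\calR$ the
rest of the pre-proof:
\begin{align*}
\{L,\dual{L}\},\calR\ &\mapsto\ \calR,\\
\{E_1\lor E_2,\,F_1\land F_2\},\calR\ &\mapsto\
  \bigl(\{E_1,F_1\},\{E_2,F_2\},\calR\bigr)\nf,
\end{align*}
and the \emph{quantifier step}
\begin{multline*}
\{\exists x\,A+^{t_1}E_1\cdots+^{t_n}E_n,\ \forall x\,\dual{A}+^\alpha E\},\calR\\
\mapsto\ \bigl(\calR,\ \{E_1\lor\cdots\lor E_n,\ E\rho_1\land\cdots\land E\rho_n\},\
\calR\rho_1,\ldots,\calR\rho_n\bigr)\nf.
\end{multline*}
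Here $\rho_i=\eta_i\sub{\alpha}{t_i}$, where $\eta_i$ renames the eigenvariables
of $\calR$ and $E$ to fresh variables, different ones for different $i$. If
$n=0$, the new cut is omitted. Because of the $\eta_i$, the sides of the new cut
need not be dual before merging. We write $\rightarrow$ for the reflexive and
transitive closure of $\mapsto$.

\begin{remark}\label{rem:gap}
The rules must be read as rewriting pre-proofs. Contrary to a lemma
in~\cite[Section 5.1]{HW}, a single quantifier step need not preserve the
acyclicity of $<$. Take end trees $S$ and $\dual{S}$ for a closed atom $S$, and
the cut with sides
\begin{align*}
&\exists x\forall y\,P(x,y)+^c\bigl(\forall y\,P(c,y)+^\gamma P(c,\gamma)\bigr)
  +^\gamma\bigl(\forall y\,P(\gamma,y)+^\delta P(\gamma,\delta)\bigr),\\
&\forall x\exists y\,\dual{P}(x,y)+^\alpha
  \bigl(\exists y\,\dual{P}(\alpha,y)+^c\dual{P}(\alpha,c)\bigr).
\end{align*}
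This is an expansion proof. The only possible step produces a cut $C$ on
$\forall y\,P(c,y)\lor\forall y\,P(\gamma,y)$ with
$q(\gamma)<^0C<^0q(\gamma)$. The cycle disappears when the disjunction is
decomposed. This is why $D(\beta)$ refers to the first quantifier node on the
path rather than to the root.
\end{remark}

\subsection{Weak Normalization}

The \emph{depth} of a formula is the maximal number of nested quantifiers in it.
For a pre-proof $\calP$, let $m_k$ be the number of occurrences of subformulas
of depth $k$ in its cut formulas. Our measure is the ordinal
\[
\|\calP\|=\cdots+\omega^2\cdot m_2+\omega\cdot m_1+m_0 .
\]

\begin{lemma}\label{lem:step}
For every correct pre-proof $\calP$ containing a cut there is a correct
pre-proof $\calP'$ with $\calP\mapsto\calP'$, $\Sh(\calP')=\Sh(\calP)$ and
$\|\calP'\|<\|\calP\|$. The quantifier step is used only if $\calP$ is
quantified.
\end{lemma}
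\begin{proof}
If $\calP$ is not quantified, apply one of the first two rules. Before merging,
all cuts have dual sides and no set $D(\beta)$ has changed. The deep formula is
still a tautology, since $L\land\dual{L}$ is false and
$(X_1\lor X_2)\land Y_1\land Y_2$ implies $(X_1\land Y_1)\lor(X_2\land Y_2)$.
One occurrence of a subformula has disappeared from the cut formulas and none
has been added. Lemma~\ref{lem:merge} gives the result.

Now let $\calP$ be quantified, with level function $\ell$. Every cut has an
eigenvariable at the root of its negative side. \emph{Reduce a cut for which
this eigenvariable $\alpha$ has the greatest level.} We use the notation of the
quantifier step, and write $\calQ$ for its right-hand side before merging and
$\calP'=\calQ\nf$.

\medskip\noindent\emph{$\calQ$ is correct.}
As $\Dp(\calP)$ is a tautology, so are $\Dp(\calR)\lor\bigvee_i\Dp(E_i)$ and
$\Dp(\calR)\lor\Dp(E)$, and hence each $\Dp(\calR)\rho_i\lor\Dp(E)\rho_i$. So an
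assignment that falsifies $\Dp(\calR)$ and all $\Dp(\calR)\rho_i$ satisfies some
$\Dp(E_i)$ and all $\Dp(E)\rho_i$, and therefore the deep formula of the new
cut. Thus $\Dp(\calQ)$ is a tautology.

Choose $N$ above the levels of all variables of $\calP$. Keep their levels, and
give each fresh variable $\beta\eta_i$ the level $N+\ell(\beta)$. For an
eigenvariable $\beta$ of $\calR$ or $E_i$, the set $D(\beta)$ has not grown. For
a fresh eigenvariable $\beta\eta_i$, each element of $D(\beta\eta_i)$ occurs in
$\gamma\rho_i$ for some $\gamma\in D(\beta)$, so it is a variable of $\calP$ or
the fresh variable $\gamma\eta_i$. In both cases its level is below
$N+\ell(\beta)$. Hence $\calQ$ is correct. By Lemma~\ref{lem:merge}, $\calP'$ is
merged and correct; let $\theta$ be the substitution from that lemma.

\medskip\noindent\emph{Below $\alpha$, merging undoes the renaming.}
We claim that for all $i$ and all variables $\beta$ of $\calP$,
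\begin{equation}\label{eq:key}
\ell(\beta)<\ell(\alpha)\quad\text{implies}\quad\beta\rho_i\theta=\beta\theta.
\end{equation}
We use induction on $\ell(\beta)$. The eigenvariables of $E$ have levels above
$\ell(\alpha)$, so $\beta\rho_i=\beta$ unless $\beta$ is an eigenvariable of
$\calR$. In that case let $a$ be its address in $\calP$. In $\calQ$, the
eigenvariables $\beta$ and $\beta\rho_i$ have addresses $a$ and $a\rho_i$. Since
$\calP$ is quantified, all variables in $a$ have levels below $\ell(\beta)$. So
$a\rho_i\theta=a\theta$ by the induction hypothesis, and
Lemma~\ref{lem:merge}(b) gives~\eqref{eq:key}.

\medskip\noindent\emph{No other cut is multiplied.}
The variables of a cut formula of $\calP$ have lower level than the
eigenvariable at the root of that cut. By the choice of $\alpha$, they all
satisfy~\eqref{eq:key}. So $T\rho_i\theta=T\theta$ for every type $T$ in
$\calP$. By Lemma~\ref{lem:merge}(a), the types in $\calP'$ are therefore just
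the $\theta$-images of the types in $\calR$ and of the type of the new cut. The
sides of the new cut have become dual, because
\[
\Sh(E\rho_i)\theta=(\dual{A}\rho_i\theta)\sub{x}{t_i\theta}
=(\dual{A}\theta)\sub{x}{t_i\theta}=\dual{\Sh(E_i)\theta}.
\]
Hence $\calP'$ is a pre-proof, and $\Sh(\calP')=\Sh(\calP)$ as end-sequents are
closed. Apart from applying $\theta$ and dropping repetitions, the only change
to the cut formulas is that $\exists x\,A$ has been replaced by at most one
formula of smaller depth. So $\|\calP'\|<\|\calP\|$.
\end{proof}

\begin{theorem}[Weak Normalization]
For every expansion proof $\calP$ there is a cut-free expansion proof $\calP^*$
with $\Sh(\calP)=\Sh(\calP^*)$ and $\calP\rightarrow\calP^*$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:level}, $\calP$ is correct. Apply Lemma~\ref{lem:step} as long
as there is a cut. The measure decreases, so we reach a correct cut-free
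pre-proof $\calP^*$ with the same end-sequent. It is an expansion proof by
Lemma~\ref{lem:level}.
\end{proof}

By Lemma~\ref{lem:level}, every quantified stage of this reduction is an
expansion proof. So if each quantifier step is grouped with the propositional
steps that follow it, and likewise the initial propositional steps are grouped
together, then the reduction passes through expansion proofs only.

\section{Conclusion}

We have proved weak normalization for the cut-reduction of Hetzl and Weller with
a simple strategy: decompose propositional cuts when possible, and otherwise
reduce the cut with the last eigenvariable. The complexity of the cut formulas
plays no part in the choice of the cut, and the merge enters only through
Lemma~\ref{lem:merge}. Other strategies can multiply cuts whose formulas depend
on the reduced eigenvariable, so the argument does not decide the strong
normalization conjecture of~\cite{HW}.

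\end{document}
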